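\documentclass{amsart}
\usepackage{amssymb,amscd,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{propdef}[thm]{Proposition-Definition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\num}{\stepcounter{thm}\tag{\thethm}}

\newcommand{\X}{\mathscr X}\newcommand{\Y}{\mathscr Y}
\newcommand{\Z}{\mathscr Z}\newcommand{\U}{\mathscr U}
\newcommand{\V}{\mathscr V}\newcommand{\W}{\mathscr W}
\newcommand{\co}{\mathscr O}\newcommand{\I}{\mathscr I}
\newcommand{\F}{\mathscr F}\newcommand{\G}{\mathscr G}
\newcommand{\eE}{\mathscr E}\newcommand{\eH}{\mathscr H}
\newcommand{\eC}{\mathscr C}\newcommand{\eM}{\mathscr M}
\newcommand{\eN}{\mathscr N}\newcommand{\eP}{\mathscr P}
\newcommand{\D}{\mathbf D}\newcommand{\K}{\mathbf K}
\newcommand{\C}{\mathbf C}\newcommand{\bP}{\mathbf P}
\newcommand{\R}{\mathbf R}\newcommand{\bL}{\mathbf L}
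\newcommand{\bbG}{\mathbb G}\newcommand{\one}{\mathbf 1}
\newcommand{\Dqct}{\D_{\mathrm{qct}}}
\newcommand{\Dc}{\D_{\mathrm c}}
\newcommand{\wD}{\widetilde{\D}_{\mathrm{qc}}}
\newcommand{\RG}{\R\varGamma'}
\newcommand{\BL}{\boldsymbol\Lambda}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\RHom}{\R\mathrm{Hom}}
\newcommand{\sExt}{\widehat{\mathrm{Ext}}{}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Tor}{Tor}

\title[Transitivity: unbounded complexes and invertibility]
{Transitivity in Grothendieck duality on formal schemes:
unbounded complexes and invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a composite of compactifiable maps of noetherian formal schemes.
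Working with bounded-below complexes, Nayak and Sastry constructed a natural map
$\chi^f(\F,\G)\colon\bL f^*\F\otimes f^\#\G\to f^\#(\F\otimes\G)$ compatible
with composition. We construct this map for unbounded complexes, prove the same
compatibility, and compute its cone. We then decide when it is invertible up to
completion. Fix two of the three arguments, the fixed complexes being bounded and
coherent. The map is invertible for all values of the third argument exactly when
the loci attached to the other two are disjoint: these are the locus of infinite
Tor-dimension of $f$, the non-perfect locus of $\F$, and the support of $\G$. For a
single $f$ and $\F$, with $\G$ the structure sheaf, the obstruction is stable
cohomology. The product formula for the relative dualizing complex of $gf$ holds
for all $g$ if and only if $f$ has finite Tor-dimension.
\end{abstract}

\maketitle

Rings and formal schemes are noetherian throughout, and ordinary schemes count as
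formal schemes. Tensor products of complexes are derived. For a formal scheme $\X$
we write $\D(\X)$ for the derived category of $\co_\X$-modules, $\varGamma'$ for the
functor of sections killed by a power of an ideal of definition, and $\BL$ for the
right adjoint of $\RG$. The subscripts c and qct single out the complexes with
coherent, respectively quasi-coherent torsion, homology. A complex $\F$ belongs to
$\wD(\X)$ if $\RG\F\in\Dqct(\X)$, and to $\wD^+(\X)$ if $\RG\F\in\Dqct^+(\X)$.

A map of formal schemes is \emph{pseudo-proper} if it is proper modulo ideals of
definition. The composites of pseudo-proper maps and open immersions form a category
$\bbG$. Our notation is close to that of \cite{NS}, and our general reference for
formal schemes is \cite{AJL}.

\section{\bf Introduction}

\subsection{}
For a separated finite-type map $f\colon X\to Y$ of ordinary schemes, Lipman
\cite[\S4.9]{Li} studies a natural map $\bL f^*\F\otimes f^!\co_Y\to f^!\F$. He shows
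that $f$ has finite Tor-dimension if and only if $f^!\co_Y$ is bounded and this map is
invertible for all $\F\in\D^+_{\mathrm{qc}}(Y)$ \cite[Theorem 4.9.4]{Li}. Neeman
\cite{N3} extended the theory to unbounded complexes, on ordinary schemes and on
certain stacks.

On $\bbG$, the work of Alonso, Jerem\'{\i}as and Lipman \cite{AJL} and of Nayak
\cite{Na} provides a pseudofunctor $f\mapsto f^!$ with values in $\Dqct^+$, and hence
functors $f^\#=\BL f^!\RG$ on $\wD^+$. The main result of Nayak and Sastry
\cite[Proposition-Definition 7.2.4]{NS} concerns the map
\[
\chi^f(\F,\G)\colon \bL f^*\F\otimes f^\#\G\longrightarrow f^\#(\F\otimes\G)
\qquad(f\colon\X\to\Y \text{ in }\bbG),
\]
which they build from a factorization of $f$. They prove that it does not depend on
the factorization and that it is transitive. Put $\omega_f=f^\#\co_\Y$. For a second
map $g\colon\Y\to\Z$ in $\bbG$, the case $\F=\omega_g$, $\G=\co_\Y$ is the map
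\[
\chi_{[g,f]}\colon \bL f^*\omega_g\otimes\omega_f\longrightarrow\omega_{gf}
\]
behind their formulas for iterated residues.

Two matters remain. The first is that $\wD^+$ is not closed under tensor products, so
the result has to be read with the proviso that the products which occur stay bounded
below. This is a restriction even when $\G$ is the structure sheaf. For instance, the
transitivity diagram contains the term $f^\#(\bL g^*\F\otimes g^\#\G)$. If $g$ is the
inclusion of $\Spec k$ in $\Spec k[\epsilon]/(\epsilon^2)$, $\F=k$ and $\G=\co$, then
the complex in parentheses has homology in every degree $\le0$. The second matter is
to know when $\chi^f(\F,\G)$ is invertible. This paper deals with both.

\subsection{The results}
We first remove the boundedness conditions.

\begin{thm}\label{A}
For $\X\xrightarrow{f}\Y\xrightarrow{g}\Z$ in $\bbG$ there are functors
$f^\#\colon\wD(\Y)\to\wD(\X)$, associative comparison maps
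$C_{f,g}\colon(gf)^\#\to f^\#g^\#$, and bifunctorial maps $\chi^f(\F,\G)$ for all
$\F,\G\in\wD(\Y)$. They depend on no factorization and have the following properties.
\begin{enumerate}
\item[(a)] On $\wD^+$, the functors and comparison maps are those of \cite{NS}. If $f$
is pseudo-proper, $f^\#$ is right adjoint to $\R f_*\RG$, and $\chi^f$ is adjoint to the
map given by the projection formula and the trace. If $f$ is an open immersion,
$f^\#=\BL f^*$ and $\RG\chi^f$ is the canonical isomorphism.
\item[(b)] The map $\chi^f$ is unital and associative in $\F$. For all
$\F,\G\in\wD(\Z)$ the following diagram commutes:
\[
\begin{CD}
\bL(gf)^*\F\otimes(gf)^\#\G @>{\chi^{gf}}>> (gf)^\#(\F\otimes\G)\\
@V{\text{via }C_{f,g}}VV @VV{C_{f,g}}V\\
\bL f^*\bL g^*\F\otimes f^\#g^\#\G @>{f^\#\chi^g\,\circ\,\chi^f}>> f^\#g^\#(\F\otimes\G).
\end{CD}
\]
\item[(c)] $C_{f,g}(\G)$ is an isomorphism if $\G\in\wD^+(\Z)$, or $g$ is
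pseudo-proper, or $f$ has finite Tor-dimension.
\end{enumerate}
\end{thm}

By (a) and (b), $\chi^f$ agrees with the map of \cite{NS} wherever the latter is
defined. Some hypothesis is needed in (c), because open base change for the right
adjoint of $\R f_*$ fails on unbounded complexes \cite[Example 6.5]{N2}.

The target of $\chi^f(\F,\G)$ is complete, while its source need not be, even when $f$
is an identity map. We therefore call a map \emph{formally invertible} if $\RG$, or
equivalently $\BL$, makes it an isomorphism. On an ordinary scheme, or for complexes
with coherent homology, this just means invertible.

Let $\Sing f$ be the set of $x\in\X$ such that $\co_{\X,x}$ has infinite Tor-dimension
over $\co_{\Y,f(x)}$. We say that $f$ has finite Tor-dimension when this set is empty.
For $\F\in\Dc^b(\Y)$, let $\Sing\F$ be the set of $y$ such that $\F_y$ is not perfect.
Both sets are closed.

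\begin{thm}\label{B}
Let $f\colon\X\to\Y$ be in $\bbG$ and let $\F,\G\in\Dc^b(\Y)$.
\begin{enumerate}
\item[(a)] $\chi^f(\F,\G')$ is formally invertible for every $\G'\in\wD(\Y)$ if and only
if $f(\Sing f)\cap\Sing\F=\emptyset$.
\item[(b)] $\chi^f(\F',\G)$ is formally invertible for every $\F'\in\wD(\Y)$ if and only
if $f(\Sing f)\cap\Supp\G=\emptyset$.
\item[(c)] $\chi^{f'}(\F,\G)$ is formally invertible for every $f'\colon\X'\to\Y$ in
$\bbG$ if and only if $\Sing\F\cap\Supp\G=\emptyset$.
\end{enumerate}
Moreover, $\chi^f$ is formally invertible on all of $\wD(\Y)\times\wD(\Y)$ if and only
if $f$ has finite Tor-dimension.
\end{thm}

The products $\F\otimes\G$ that occur here are usually unbounded below, so
Theorem~\ref{A} is needed even to state the result.

For a single triple the answer is finer. We give it for $\G=\co_\Y$. Say that a map in
$\wD(\X)$ is \emph{invertible at $x$} if its stalk at $x$ becomes an isomorphism after
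tensoring with $k(x)$. A map is formally invertible exactly when it is invertible at
every point. A local embedding of $\X$ gives a factorization
$\co_{\Y,f(x)}\to R\twoheadrightarrow S=\widehat\co_{\X,x}$ whose first map is local and
flat, with regular closed fibre (see \S\ref{charts}). Let $K$ be the Koszul complex on
generators of the maximal ideal of $R$.

\begin{thm}\label{Cthm}
Let $f\colon\X\to\Y$ be in $\bbG$, $\F\in\Dc^+(\Y)$, $x\in\X$ and $y=f(x)$. Write
$\chi=\chi^f(\F,\co_\Y)$.
\begin{enumerate}
\item[(a)] $\chi$ is invertible at $x$ if and only if the stable cohomology modules
$\sExt^m_R(K\otimes_R S,\,R\otimes\F_y)$ of \S\ref{stable} vanish for all $m$. For
bounded $\F_y$ these are the morphism groups in the singularity category of $R$.
\item[(b)] For given $\F$ and $y$, this holds for all $f$ and all $x$ over $y$ if and
only if $k(y)\otimes\F_y$ is bounded below.
\item[(c)] If $\F_y$ is a dualizing complex, $\chi$ is invertible at $x$ if and only if
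$\co_{\Y,y}\to\co_{\X,x}$ has finite G-dimension.
\item[(d)] If $\co_{\Y,y}$ is a complete intersection and $\F_y$ is bounded, $\chi$ is
invertible at $x$ if and only if $(\bL f^*\F)_x$ is bounded, if and only if $(f^\#\F)_x$
is bounded.
\end{enumerate}
\end{thm}

For example, let $A=k[s,t]/(s^2,t^2)$, let $f$ be given by $A\to A/(s)$, and let
$\F=A/(t)$, $\G=A$. By (d), $\chi^f(\F,\G)$ is invertible, although each of the three
loci is the whole space.

\begin{cor}\label{Dcor}
Consider maps $\X\xrightarrow{f}\Y\xrightarrow{g}\Z$ in $\bbG$.
\begin{enumerate}
\item[(a)] If $f$ has finite Tor-dimension, $\chi_{[g,f]}$ is an isomorphism for every
$g$. Otherwise there is a square-zero thickening $g$ of $\Y$ for which
$\bL f^*\omega_g\otimes\omega_f$ and $\omega_{gf}$ are not isomorphic by any map.
\item[(b)] For given $g$, the map $\chi_{[g,f]}$ is formally invertible for every $f$ if
and only if $k(y)\otimes(\omega_g)_y$ is bounded below for every $y\in\Y$.
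\item[(c)] If the local rings of $\Z$ are Gorenstein, $\chi_{[g,f]}$ is an isomorphism
if and only if $f$ has finite G-dimension at every point.
\end{enumerate}
\end{cor}

As far as we know, parts (a)--(c) of Theorem~\ref{B} and the second half of
Corollary~\ref{Dcor}(a) are new for ordinary schemes as well. We do not enlarge the
category $\bbG$. For a single triple with general $\G$, our only criterion is the
formula for the cone given next.

\subsection{A third twisted inverse image}
The proofs use the category $\K(\X)$ of ind-coherent torsion complexes, which has a
quotient functor $\Psi\colon\K(\X)\to\Dqct(\X)$. On $\K$ there is a true pseudofunctor
$f\mapsto f^\natural$, for which the analogue of $\chi^f$ is \emph{always} an
isomorphism. It follows that there is one object $\Delta(\F,\G)$ of $\K(\Y)$, killed by
$\Psi$, such that
\[
\operatorname{cone}\RG\chi^f(\F,\G)\;\cong\;\Psi f^\natural\Delta(\F,\G)
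\qquad\text{for every } f.
\]

For ordinary schemes, this enlargement of the derived category goes back to Krause
\cite{Kr}. The idea that the twisted inverse image is linear over quasi-coherent
complexes once it is placed there is taken from Gaitsgory \cite{Ga}. See \cite{GR} for
ind-schemes locally almost of finite type over a field of characteristic zero. On
$\bbG$ we obtain both $f^\natural$ and its linearity from Nayak's pasting theorem. Its
universal property replaces the comparison of factorizations in \cite[\S7.2]{NS}. For
stable cohomology see \cite{Bu,AV}. Theorem~\ref{Cthm}(c) is close, for ordinary
schemes, to results in \cite{AF,AIL}, and Theorem~\ref{Cthm}(d) rests on theorems of
Avramov and Buchweitz \cite{AB}.

Sections \ref{s:basics} and \ref{s:dual} construct the categories and functors.
Theorem~\ref{A} is proved in Section~\ref{s:trans}, after a discussion of finite
Tor-dimension in Section~\ref{s:ftd}. Sections \ref{s:inv} and \ref{s:omega} treat
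invertibility. The local algebra is collected in an appendix.

\section{\bf Notations and basics on torsion complexes}\label{s:basics}

\subsection{}\label{facts}
We regard derived categories as stable $\infty$-categories when forming colimits,
functorial cones and ind-completions. Pseudofunctors and commutative diagrams refer to
the homotopy categories. The following facts will be used.

\smallskip
(1) One has $\RG\F\cong\RG\co_\X\otimes\F$, $\RG\BL\cong\RG$, $\BL\RG\cong\BL$, and
$\F\cong\BL\F$ for $\F\in\Dc(\X)$. For any map $f$ one has
$\RG\bL f^*\RG\cong\RG\bL f^*$. See \cite[5.2.8, 6.2.1]{AJL} and \cite[\S2]{NS}.

(2) For $\X=\Spf(A,I)$ and $N\in\D(A)$, let $N^\sim$ be the associated complex on $\X$.
Then $\RG N^\sim\cong(\R\Gamma_IN)^\sim$, and $N\mapsto N^\sim$ is an equivalence from
the complexes with $I$-power torsion homology to $\Dqct(\X)$. Every object of
$\Dc^+(\X)$ is of the form $N^\sim$ with $N\in\Dc^+(A)$. See \cite[5.2.4, \S3.3]{AJL}.

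(3) A quasi-coherent torsion sheaf is the union of its coherent torsion subsheaves.
For any $f$, the functor $\R f_*$ preserves $\Dqct$, and there it has finite
cohomological dimension and commutes with direct sums. See
\cite[5.1.4, 5.2.6, 3.4.3, 3.5.2]{AJL}.

(4) $\Dqct(\X)$ is compactly generated, and its compact objects are the perfect
complexes that it contains \cite{AJPV}. We denote their category by $\bP(\X)$. Thus
$\Dqct(\X)=\Ind\bP(\X)$.

(5) A complex over a ring is zero if its tensor product with each residue field is
zero \cite[Lemma 2.12]{N1}. By (2), the same is true in $\Dqct(\X)$.

\smallskip
So $\Dqct(\X)$ is symmetric monoidal with unit $\one=\RG\co_\X$, and
$f_t^*:=\RG\bL f^*$ is a monoidal pseudofunctor on these categories. The projection
formula $\F\otimes\R f_*\G\cong\R f_*(f_t^*\F\otimes\G)$ holds for $\F,\G$ in $\Dqct$,
because it holds for $\F\in\bP$ and both sides respect direct sums.

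If $p$ is pseudo-proper, then by (3) and (4) the functor $\R p_*$ has a right adjoint
$p^\times$ on $\Dqct$, and $p^\times$ preserves $\Dqct^+$. Consider a cartesian square
\[
\begin{CD}
\X' @>{j'}>> \X\\ @V{p'}VV @VV{p}V\\ \Y' @>{j}>> \Y
\end{CD}\num\label{square}
\]
with $p$ pseudo-proper and $j$ an open immersion. The base-change map
$j'^*p^\times\to p'^\times j^*$ is an isomorphism on $\Dqct^+(\Y)$
\cite[Theorem 7.4]{AJL}.

\subsection{Linear functors}\label{linear}
Let a symmetric monoidal category act on two categories, with the actions written
$\odot$. A functor $\Theta$ between them is \emph{lax linear} if it is equipped with
unital, associative, bifunctorial maps $\F\odot\Theta\eM\to\Theta(\F\odot\eM)$. It is
\emph{linear} if these maps are invertible. A natural transformation is linear if it
commutes with them. A category acted on by $\Dqct(\X)$ is acted on by $\Dqct(\Y)$
through $f_t^*$.

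We need two formal facts. First, a right adjoint of a linear functor is lax linear, its
structure map being the mate of the inverse of the given one. The unit and counit are
then linear, and hence so are mates of linear transformations. Second, the structure map
of a lax linear functor is invertible when $\F$ is dualizable, with inverse
\[
\Theta(\F\odot\eM)\to\F\odot\F^\vee\odot\Theta(\F\odot\eM)
\to\F\odot\Theta(\F^\vee\odot\F\odot\eM)\to\F\odot\Theta\eM .
\]
This applies to all objects of $\bP(\X)$.

\subsection{Ind-coherent torsion complexes}
Put
\[
\C(\X)=\Dc^b(\X)\cap\Dqct(\X),\qquad \K(\X)=\Ind\C(\X).
\]
The inclusion of $\C(\X)$ extends to a colimit-preserving functor
$\Psi\colon\K(\X)\to\Dqct(\X)$. Let $\Phi$ be its right adjoint. An object killed by
$\Psi$ is called \emph{acyclic}.

Restriction along an open immersion $j$ preserves $\C$. So does $\R p_*$ for
pseudo-proper $p$, since a coherent torsion sheaf lives on an ordinary closed subscheme
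which is proper over an ordinary closed subscheme of the target. We write $j^*$ and
$p_*$ for the colimit-preserving extensions to $\K$. They are pseudofunctorial, and there
are isomorphisms
\[
\Psi j^*\cong j^*\Psi,\qquad \Psi p_*\cong\R p_*\Psi,\qquad p'_*j'^*\cong j^*p_*,
\num\label{can}
\]
the last for the square \eqref{square}. These inherit all the usual compatibilities from
their restrictions to $\C$.

\begin{prop}\label{action}
There is an action $\odot$ of $\Dqct(\X)$ on $\K(\X)$ which preserves colimits in each
variable. The functors $\Psi$, $j^*$ and $p_*$ are linear, as are their pseudofunctorial
isomorphisms and the isomorphisms \eqref{can}.
\end{prop}

\begin{proof}
The category $\mathrm{Perf}(\X)$ of all perfect complexes, torsion or not, acts on
$\C(\X)$. The functors and isomorphisms in question, restricted to $\C$, are linear for
these actions; for $\R p_*$ this is the projection formula. Ind-completion is symmetric
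monoidal \cite[\S4.8.1]{Lu}. So the proposition holds with
$\mathbf T(\X)=\Ind\mathrm{Perf}(\X)$ as the acting category.

Let $\gamma\colon\mathbf T(\X)\to\Dqct(\X)$ be the colimit-preserving extension of $\RG$.
It is symmetric monoidal and commutes with inverse images. For $\eP\in\bP(\X)$ we have
$\Hom(\eP,\eE)=\Hom(\eP,\gamma\eE)$, first for perfect $\eE$ and then, by compactness,
for all $\eE\in\mathbf T(\X)$. Hence $\gamma$ is right adjoint to the fully faithful
functor $\Ind\bP(\X)\to\mathbf T(\X)$, and is a localization. The whole structure
therefore descends along $\gamma$, provided that $\gamma\eE=0$ implies $\eE\odot\eC=0$
for all $\eC\in\C(\X)$.

The Mayer--Vietoris sequence for $\Hom(\eC',\eM)$, with $\eC',\eM\in\C(\X)$, passes to
filtered colimits in $\eM$. So an object of $\K(\X)$ which is locally zero is zero, and
we may assume that $\X=\Spf(A,I)$. A power of $I$ kills the identity of $\eC$. Thus
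$\eC$ is a direct summand of $\eP\otimes\eC$, where $\eP$ is the Koszul complex on high
powers of generators of $I$. Now $\eE\otimes\eP$ lies in $\Ind\bP(\X)$ and is killed by
$\gamma$, so it is zero. Hence $\eE\odot\eC=0$.
\end{proof}

Consequently $\Phi$ is lax linear. We denote its structure map by
\[
\sigma(\F,\G)\colon\F\odot\Phi\G\longrightarrow\Phi(\F\otimes\G).
\]
The first isomorphism in \eqref{can} has a linear mate
$\alpha_j\colon j^*\Phi\to\Phi j^*$.

\begin{lem}\label{Phi}
Let $j\colon\V\to\X$ be an open immersion.
\begin{enumerate}
\item[(a)] The counit $\Psi\Phi\to1$ is an isomorphism. An object $\eM$ is acyclic if
and only if $\Hom(\eP,\eM)=0$ for all $\eP\in\bP(\X)$.
\item[(b)] The unit $\eC\to\Phi\eC$ is an isomorphism for $\eC\in\C(\X)$. If
$\G\in\Dqct^+(\X)$ vanishes on $\V$, then $\Phi\G$ is a filtered colimit of objects of
$\C(\X)$ which vanish on $\V$.
\item[(c)] $\alpha_j(\G)$ is an isomorphism if $\G\in\Dqct^+(\X)$, and also if
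$\G=\R j_*\eH$ with $\eH\in\Dqct(\V)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\eP\in\bP(\X)$, the map $\Hom(\eP,\eM)\to\Hom(\eP,\Psi\eM)$ is bijective when
$\eM\in\C(\X)$, and both sides commute with filtered colimits. So it is always bijective.
This gives (a), by \ref{facts}(4).

The first assertion of (b) is checked by mapping objects of $\C(\X)$ into both sides.
Next, let $\eC\in\C(\X)$. Locally $\eC$ has a bounded-above resolution by free modules of
finite rank, and the space $\X$ is noetherian. So $\Hom(\eC,-)$ commutes with filtered
colimits of complexes with a common lower bound, and therefore $\Phi$ does too. By
\ref{facts}(3), any $\G\in\Dqct^+(\X)$ is obtained from the coherent subsheaves of its
homology by such colimits, shifts and extensions: form the homology sheaves, then the
truncations $\tau_{\le n}\G$, then their colimit. This proves the rest of (b). It also
reduces the first case of (c) to $\G\in\C(\X)$, where (b) applies.

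On $\K$ the functor $j^*$ preserves compact objects, so its right adjoint $j_*$ preserves
colimits. Taking right adjoints in \eqref{can} gives $j_*\Phi\cong\Phi\R j_*$, and this
identifies $\alpha_j(\R j_*\eH)$ with the counit $j^*j_*\Phi\eH\to\Phi\eH$. By the first
case of (c), the counit $j^*j_*\to1$ is invertible on $\C(\V)$. Hence it is invertible on
$\K(\V)$.
\end{proof}

\section{\bf The duality pseudofunctors without boundedness}\label{s:dual}

\subsection{}
We use the following case of \cite[Theorem 2.2.4]{Na}. Pseudofunctors are contravariant
and normalized. A \emph{morphism} $(-)^\triangle\to(-)^\natural$ of pseudofunctors
consists of functors $S_\X$ and natural maps
$\mu_f\colon S_\X f^\triangle\to f^\natural S_\Y$, not necessarily invertible, which are
compatible with identities and composition.

\begin{thm}[Nayak]\label{paste}
Suppose given pseudofunctors $p\mapsto p^\natural$ on pseudo-proper maps and
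$j\mapsto j^*$ on open immersions, which agree on objects and on isomorphisms. Suppose
given, for each square \eqref{square}, an isomorphism
$\beta\colon j'^*p^\natural\to p'^\natural j^*$. Assume that $\beta$ is compatible with
horizontal and vertical juxtaposition of squares, and that it is the pseudofunctorial
isomorphism when $p$ or $j$ is invertible.
\begin{enumerate}
\item[(a)] The two pseudofunctors extend to a pseudofunctor $(-)^\natural$ on $\bbG$ for
which every $\beta$ is the pseudofunctorial isomorphism.
\item[(b)] Let $(-)^\triangle$ be a pseudofunctor on $\bbG$. Suppose given morphisms
$(-)^\triangle\to(-)^\natural$ over the pseudo-proper maps and over the open immersions.
Assume that they agree on objects and isomorphisms, and that in each square
\eqref{square} they intertwine
$j'^\triangle p^\triangle\cong p'^\triangle j^\triangle$ with $\beta$. Then they extend
uniquely to a morphism over $\bbG$.
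\end{enumerate}
\end{thm}

Nayak's input also includes isomorphisms attached to the factorizations $jp=1$ of an
identity map. Here $j$ is a surjective open immersion, so $j$ and $p$ are invertible and
we take the pseudofunctorial isomorphism. His conditions \cite[\S2.1, {[D]}]{Na} then
follow from the last assumption on $\beta$ and the associativity of the two given
pseudofunctors.

\subsection{}
For pseudo-proper $p$, let $p^\natural$ be the right adjoint of $p_*$ on $\K$, chosen to
be $p^*$ when $p$ is invertible. It preserves colimits, because $p_*$ preserves compact
objects. From \eqref{can} we obtain a linear isomorphism
\[
p^\natural\Phi\cong\Phi p^\times,\num\label{pPhi}
\]
and, as a mate, a linear transformation $\beta\colon j'^*p^\natural\to p'^\natural j^*$.

\begin{prop}\label{natural}
These data satisfy the hypotheses of Theorem~\ref{paste}. The resulting pseudofunctor
$f^\natural\colon\K(\Y)\to\K(\X)$ on $\bbG$ satisfies $f^\natural\Phi\cong\Phi f^!$ on
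$\Dqct^+(\Y)$, compatibly with composition. Here $f^!$ is the pseudofunctor of \cite{Na}.
\end{prop}

\begin{proof}
The compatibilities required of $\beta$ hold because forming mates respects
juxtaposition of squares. It remains to see that $\beta$ is invertible. The diagram
\[
\begin{CD}
j'^*p^\natural\Phi @>{\beta}>> p'^\natural j^*\Phi @>{\alpha_j}>> p'^\natural\Phi j^*\\
@V{\cong}VV @. @VV{\cong}V\\
j'^*\Phi p^\times @>{\alpha_{j'}}>> \Phi j'^*p^\times @>>> \Phi p'^\times j^*
\end{CD}
\]
commutes, since both routes give the mate of
$\R p'_*\Psi j'^*\cong j^*\R p_*\Psi$. On $\Dqct^+(\Y)$ all the arrows other than $\beta$
are invertible, by Lemma~\ref{Phi}(c) and \S\ref{facts}. By Lemma~\ref{Phi}(b), $\beta$ is
then invertible on $\C(\Y)$. Its source and target preserve colimits, so it is
invertible.

The same diagram shows that \eqref{pPhi} and the maps $\alpha_j^{-1}$ satisfy the
hypotheses of Theorem~\ref{paste}(b), with $(-)^\triangle=(-)^!$ on $\Dqct^+$ and
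$S=\Phi$. The extended maps are composites of isomorphisms.
\end{proof}

We now \emph{define}, for $f$ in $\bbG$,
\[
f^!=\Psi f^\natural\Phi\ \text{ on }\Dqct(\Y),\qquad
f^\#=\BL f^!\RG\ \text{ on }\wD(\Y).
\]
The unit $\eta\colon1\to\Phi\Psi$ gives comparison maps
\[
(gf)^!\cong\Psi f^\natural g^\natural\Phi\xrightarrow{\ \eta\ }
\Psi f^\natural\Phi\Psi g^\natural\Phi=f^!g^!,\num\label{comp}
\]
which are associative by the naturality of $\eta$. Since $\RG\BL\cong\RG$, they induce
maps $C_{f,g}\colon(gf)^\#\to f^\#g^\#$. By Proposition~\ref{natural}, we recover the
usual functors and comparison isomorphisms on bounded-below complexes. We have
$j^!\cong j^*$ for an open immersion, and $p^!\cong p^\times$ for a pseudo-proper map.
If $g$ is pseudo-proper, then \eqref{comp} is invertible, by \eqref{pPhi} and
Lemma~\ref{Phi}(a).

\section{\bf Maps of finite Tor-dimension}\label{s:ftd}

\subsection{Charts}\label{charts}
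Let $f\colon\X\to\Y$ be in $\bbG$. A \emph{chart} for $f$ consists of affine open
subschemes $u\colon\U=\Spf B\to\X$ and $v\colon\V=\Spf(A,I)\to\Y$, together with a
factorization of $fu$ as
\[
\U\xrightarrow{\ i\ }\W=\Spf(P,J)\xrightarrow{\ \pi\ }\V\xrightarrow{\ v\ }\Y .
\]
Here $i$ is a closed immersion, and $P$ is the completion of $A[t_1,\dots,t_n]$ along an
ideal containing $I$. Charts cover $\X$. Indeed, send some variables to generators of an
ideal of definition $J_B\supset IB$ of $B$, and the others to lifts of algebra generators
of $B/J_B$; then complete along $I$ and the first set of variables. The map $\pi$ is the
composite $\W\to\mathbb A^n_\V\subset\mathbb P^n_\V\to\V$ of two flat pseudo-proper maps
and an open immersion.

Let $x\in\U$ and $y=f(x)$, and let $\fq\subset P$ and $\fp\subset A$ be the corresponding
primes. Let $R$ be the completion of $P_\fq$, and put
$S=R\otimes_PB=\widehat\co_{\X,x}$. Then $\co_{\Y,y}\to R$ is flat, and
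$\bar R=R/\fp R$ is regular, being a completed local ring of $\mathbb A^n_{k(y)}$. This
is a Cohen factorization in the sense of \cite{AFH}. By definition \cite[\S4]{AF}, $f$
has \emph{finite G-dimension at $x$} if $S$ has finite G-dimension over $R$.

Let $k$ be the residue field of $R$, and $K$ the Koszul complex on generators of its
maximal ideal. Since $\bar R$ is regular,
\[
K\otimes_R\bar R\ \text{ is a finite nonzero sum of shifts of }k.\num\label{KR}
\]
The ring $\co_{\X,x}$ has finite Tor-dimension over $\co_{\Y,y}$ exactly when
$k(y)\otimes\co_{\X,x}$ is bounded, that is, when $\bar R\otimes_RS$ is bounded. By
\eqref{KR} and \ref{koszul}(2), this means that $S$ is perfect over $R$, or equivalently
that $B_\fq$ is perfect over $P_\fq$. Hence $\Sing f$ is closed. If it does not meet $\U$,
then $B$ is perfect over $P$, because every maximal ideal of $P$ contains $J$.

\subsection{Preservation of acyclicity}

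\begin{prop}\label{acyclic}
If $f$ is in $\bbG$ and has finite Tor-dimension, then $f^\natural$ takes acyclic objects
to acyclic objects.
\end{prop}

\begin{proof}
The conclusion holds for open immersions, is stable under composition, and can be checked
on an open cover of the source. Using charts, we need only treat a pseudo-proper map
$p\colon\X\to\Y$ which is either flat, or a closed immersion with $p_*\co_\X$ perfect. By
adjunction and Lemma~\ref{Phi}(a), it suffices to show that $\R p_*\eP$ is perfect for
$\eP\in\bP(\X)$. This is clear for the closed immersion.

Let $p$ be flat, let $y\in\Y$, and let $\eN$ be the structure sheaf of the reduced closure
of $y$. Then $\eN\otimes\R p_*\eP\cong\R p_*(p^*\eN\otimes\eP)$ is bounded. So the bounded
coherent complex $\R p_*\eP$ has bounded fibre at every point $y$, and is therefore
perfect.
\end{proof}

\section{\bf Abstract transitivity}\label{s:trans}

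\subsection{}
For an open immersion $j$ the functor $j^*$ on $\K$ is linear. For pseudo-proper $p$ the
functor $p^\natural$ is lax linear, being the right adjoint of a linear functor.

\begin{propdef}\label{chiK}
There is a unique family of bifunctorial maps
\[
\chi^f_\natural(\F,\eM)\colon f_t^*\F\odot f^\natural\eM\longrightarrow
f^\natural(\F\odot\eM)\qquad(f\in\bbG,\ \F\in\Dqct(\Y),\ \eM\in\K(\Y))
\]
which is compatible with composition and extends these two structures. The maps
$\chi^f_\natural$ are isomorphisms, and they make $f^\natural$ a linear functor.
\end{propdef}

\begin{proof}
We apply Theorem~\ref{paste}(b) with
\[
\X^\triangle=\Dqct(\X)\times\K(\X),\qquad f^\triangle=f_t^*\times f^\natural,\qquad
S_\X=\odot .
\]
The pseudofunctorial isomorphisms for $j^*$ are linear by Proposition~\ref{action}. So are
those for $p^\natural$, being mates of those for $p_*$. This says that the structure maps
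form morphisms of pseudofunctors over the two subcategories. They agree on isomorphisms.
Their compatibility with $\beta$ is the statement that $\beta$ is linear. This proves
existence and uniqueness.

For any factorization of $f$, the map $\chi^f_\natural$ is the composite of the lax linear
structures of the factors. So it is unital and associative, and it suffices to prove
invertibility for pseudo-proper $f$. In that case both sides are exact in $\F$ and
preserve direct sums, and the map is invertible for $\F\in\bP(\Y)$ by \S\ref{linear}. We
conclude by \ref{facts}(4).
\end{proof}

\subsection{The map $\chi$ and its defect}
As a composite of lax linear functors, $f^!=\Psi f^\natural\Phi$ is lax linear. Its
structure map $\chi^f_t(\F,\G)$ is
\[
f_t^*\F\otimes f^!\G\cong\Psi(f_t^*\F\odot f^\natural\Phi\G)
\cong\Psi f^\natural(\F\odot\Phi\G)\xrightarrow{\ \sigma\ }f^!(\F\otimes\G).
\]
A map into an object $\BL\eH$ is the same thing as a map between the images under $\RG$.
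So for $\F,\G\in\wD(\Y)$ we can define $\chi^f(\F,\G)$ by requiring that
\[
\RG\chi^f(\F,\G)=\chi_t^f(\RG\F,\RG\G)
\]
under the identifications of \ref{facts}(1).

\begin{proof}[Proof of Theorem~\ref{A}]
The assertions of (a) about the functors follow from Section~\ref{s:dual} and the
adjunction between $\RG$ and $\BL$. The isomorphisms $j^!\cong j^*$ and
$p^!\cong p^\times$ are linear. The lax linear structure of $p^\times$ is the mate of the
projection formula. This proves the rest of (a).

The isomorphism $(gf)^\natural\cong f^\natural g^\natural$ is linear by
\ref{chiK}, and $\eta$ is linear by \S\ref{linear}. Hence \eqref{comp} is a linear
transformation. This is the commutativity of the diagram in (b) after applying $\RG$,
which suffices because its last corner lies in the image of $\BL$. Unitality and
associativity pass from $\chi^f_t$ to $\chi^f$ in the same way.

The first two cases of (c) were seen in Section~\ref{s:dual}. The third follows from
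Proposition~\ref{acyclic}, since the cone of $\eta$ is acyclic.
\end{proof}

The \emph{defect} $\Delta(\F,\G)\in\K(\Y)$ is the cone of $\sigma(\RG\F,\RG\G)$. It is an
exact functor of each variable. Since $\Psi$ is linear and $\Psi\Phi\cong1$, the
construction gives at once:

\begin{prop}\label{cone}
The object $\Delta(\F,\G)$ is acyclic. For every $f\colon\X\to\Y$ in $\bbG$, the cone of
$\RG\chi^f(\F,\G)$ is $\Psi f^\natural\Delta(\F,\G)$. \qed
\end{prop}

\subsection{The map in affine terms}
For complexes $M,L,N$ over a ring $A$, let
\[
\theta_A(M;L,N)\colon L\otimes_A\RHom_A(M,N)\longrightarrow\RHom_A(M,L\otimes_AN)
\]
be the tensor evaluation map.

\begin{lem}\label{affine}
Let $p\colon\Spf(B,J)\to\Spf(A,I)$ be pseudo-proper, and let $L,N\in\D(A)$. Under
\ref{facts}(2), the complex $p^!\RG N^\sim$ corresponds to $\R\Gamma_J\RHom_A(B,N)$, and
$\RG\chi^p(L^\sim,N^\sim)$ corresponds to $\R\Gamma_J\theta_A(B;L,N)$. This map is
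invertible if and only if $\theta_A(M;L,N)$ is, where $M$ is the Koszul complex over $B$
on generators of $J$.
\end{lem}

\begin{proof}
On torsion complexes $\R p_*$ is restriction of scalars. Its right adjoint is
$\R\Gamma_J\RHom_A(B,-)$, with counit given by evaluation at $1$. So the mate of the
projection formula is $\R\Gamma_J\theta_A$. This proves the first assertions for torsion
$L$ and $N$. Replacing $L,N$ by $\R\Gamma_IL,\R\Gamma_IN$ changes neither end of
$\R\Gamma_J\theta_A$, as one sees by tensoring with the Koszul complex on generators of
$I$. Finally, $\R\Gamma_J$ and $\RHom_B(M,-)$ have the same kernel, and the latter functor
turns $\theta_A(B;L,N)$ into $\theta_A(M;L,N)$.
\end{proof}

\section{\bf Invertibility}\label{s:inv}

\subsection{The support of the defect}
On unbounded complexes $\Phi$ need not commute with restriction to open subschemes. The
next statement therefore cannot be checked by simply restricting $\F$ and $\G$.

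\begin{prop}\label{support}
Let $v\colon\V\to\Y$ be an open immersion and let $\F,\G\in\wD(\Y)$. Then
$v^*\Delta(\F,\G)=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\G\in\Dc^b(\Y)$ and $v^*\G=0$;
\item[(b)] $\F\in\Dc^b(\Y)$ and $v^*\F$ is perfect.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eC\in\C(\Y)$ vanish on $\V$, and let $\eH\in\Dqct(\Y)$. We claim that
$v^*\Phi(\eC\otimes\eH)=0$. We may assume that $\eC$ is a sheaf. Let $\I$ be its
annihilator. The map $\I\otimes\eC\to\eC$ is zero, since it goes from a complex in degrees
$\le0$ to a sheaf and is zero on $H^0$. Hence the composite
\[
\RG\I\odot\Phi(\eC\otimes\eH)\xrightarrow{\ \sigma\ }\Phi(\I\otimes\eC\otimes\eH)
\longrightarrow\Phi(\eC\otimes\eH)
\]
is zero. But this composite is induced by $\RG\I\to\one$, which is invertible on $\V$.
The claim follows. Since $v^*$ is linear, it also kills $\eC\odot\Phi\eH$ and
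$\eH\odot\Phi\eC=\eH\odot\eC$. Thus
\[
v^*\Delta(\eC,\eH)=0=v^*\Delta(\eH,\eC).\num\label{van}
\]

For $\eP\in\bP(\Y)$ the maps $\sigma(\eP,-)$ are invertible. By the associativity of
$\sigma$,
\[
\eP\odot\Delta(\F,\G)\cong\Delta(\eP\otimes\F,\G)\cong\Delta(\F,\eP\otimes\G).
\]
As $\one$ is a colimit of objects $\eP$, it suffices to show that $v^*$ kills these
objects. So we may assume that $\G\in\C(\Y)$ in (a), and that $\F\in\C(\Y)$ in (b). Now
(a) is \eqref{van}.

For (b), write $\F$ as a filtered colimit, in $\Dqct(\Y)$, of objects of $\bP(\Y)$. Since
$v^*\F$ is compact, one of the maps $\eP\to\F$ has a section over $\V$. Let
$a\colon\F\to\F'$ be its cone. Then $\F'\in\C(\Y)$ and $v^*a=0$, while $\Delta(a,\G)$ is
an isomorphism because $\Delta(\eP,\G)=0$.

The map $a$ lifts to the fibre of $\F'\to\R v_*v^*\F'$. This fibre is bounded below and
vanishes on $\V$. By Lemma~\ref{Phi}(b) and the compactness of $\F$ in $\K(\Y)$, the map
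$a$ factors through some $\eC\in\C(\Y)$ which vanishes on $\V$. By \eqref{van}, the
isomorphism $v^*\Delta(a,\G)$ is zero. This proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
By Propositions \ref{cone} and \ref{acyclic}, the cone of $\RG\chi^f(\F,\G)$ vanishes
outside $\Sing f$, for arbitrary $\F$ and $\G$. It also vanishes on $f^{-1}(\V)$ whenever
$v^*\Delta(\F,\G)=0$, because $f^{-1}(\V)\to\V$ is in $\bbG$ and $(-)^\natural$ is a
pseudofunctor. Together with Proposition~\ref{support}, this proves that all the stated
conditions are sufficient. Necessity in the last assertion is the case $\G=\co_\Y$ of (b).

\smallskip
\emph{Necessity in} (a) \emph{and} (b). Suppose that $x\in\Sing f$, and that $y=f(x)$ lies
in $\Sing\F$ in case (a), and in $\Supp\G$ in case (b). As $\Sing f$ is closed, we may
take $x$ closed in its fibre. Choose affine neighbourhoods $v\colon\V=\Spf A\to\Y$ of $y$
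and $\Spf B\subset f^{-1}(\V)$ of $x$. Let $\fp\subset A$ and $\fq\subset B$ be the
corresponding primes. Then $(B/\fq)_\fp$ is a finite field extension of $k=k(y)$. After
shrinking $\V$, and replacing $\Spf B$ by the part lying over it, we may assume that
$B/\fq$ is finite over $A$.

Let $\X'$ be the completion of $\Spf B$ along $\fq$. The map $\kappa\colon\X'\to\X$ is flat
and lies in $\bbG$, the map $p\colon\X'\to\V$ is pseudo-proper, and $f\kappa=vp$.

Give the free argument the value $\R v_*k^\sim$, and call the resulting pair $(\F,\G)$.
Assume that $\chi^f(\F,\G)$ is formally invertible. Then $f^\natural\Delta(\F,\G)$ is
acyclic. By Proposition~\ref{acyclic}, so is
\[
\kappa^\natural f^\natural\Delta(\F,\G)\cong p^\natural v^*\Delta(\F,\G).
\]
The complex $\RG\G$ is bounded below. By the projection formula, $\RG(\F\otimes\G)$ is a
direct image from $\V$. So Lemma~\ref{Phi}(c) and the linearity of $\alpha_v$ give
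$v^*\Delta(\F,\G)\cong\Delta(v^*\F,v^*\G)$. Hence $\chi^p(v^*\F,v^*\G)$ is formally
invertible.

Let $M$ be the Koszul complex over $B$ on generators of $\fq$. Its homology is finite over
$A$, and is unchanged by completing $B$ along $\fq$. Write $v^*\F=L^\sim$ and
$v^*\G=N^\sim$, where one of $L,N$ is $k$ and the other is in $\Dc^b(A)$. By
Lemma~\ref{affine}, $\theta_A(M;L,N)$ is invertible. Since $N$ is bounded and one of $L,N$
is $k$, this map is $\theta_{A_\fp}(M_\fp;L_\fp,N_\fp)$.

Now $M_\fp\cong M\otimes_B\co_{\X,x}$. It is not perfect over $A_\fp$, for otherwise
$k\otimes\co_{\X,x}$ would be bounded by \ref{koszul}(2). In particular $A_\fp$ is not
regular, so $k$ is not perfect over it. Thus in both cases neither $M_\fp$ nor $L_\fp$ is
perfect, and $N_\fp\neq0$. This contradicts Proposition~\ref{three}.

\smallskip
\emph{Necessity in} (c). If the closed set $\Sing\F\cap\Supp\G$ is not empty, it contains
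a closed point $y$. Let $v\colon\Spf A\to\Y$ be an affine neighbourhood of $y$, with
corresponding maximal ideal $\fp$, and write $v^*\F=L^\sim$, $v^*\G=N^\sim$. Factor the
closed immersion $f'\colon\Spec k\to\Y$, where $k=k(y)$, as $vp$.

The functor $f'_*$ is $p_*$ followed by extension by zero. So
$f'^\times\cong p^\times v^*$ on all of $\Dqct(\Y)$, compatibly with the counits and
projection formulas. By Lemma~\ref{affine}, $\chi^{f'}(\F,\G)$ is $\theta_A(k;L,N)$. For
every complex $C$, the map $\RHom_A(k,C)\to\RHom_A(k,C_\fp)$ is invertible, as one sees by
tensoring with the Koszul complex on generators of $\fp$. Hence our map is
$\theta_{A_\fp}(k;L_\fp,N_\fp)$. By Proposition~\ref{three} it is not invertible. \qed

\section{\bf Relative dualizing complexes}\label{s:omega}

\subsection{The cone in a chart}
Fix a chart for $f$ as in \S\ref{charts}, and let $\F\in\Dc^+(\Y)$. Write
$v^*\F=N^\sim$ with $N\in\Dc^+(A)$. Put $L=P\otimes_AN$ and $B^*=\RHom_P(B,P)$. Let
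$T_P(B,L)$ be the cone of
$\theta_P(B;L,P)\colon L\otimes_PB^*\to\RHom_P(B,L)$.

\begin{lem}\label{chart}
On $\U$ there are isomorphisms
\[
f^\#\F\cong\RHom_P(B,L)^\sim[n],\qquad
\bL f^*\F\otimes\omega_f\cong(L\otimes_PB^*)^\sim[n],
\]
and the cone of $\RG\chi^f(\F,\co_\Y)$ corresponds to $\R\Gamma_JT_P(B,L)[n]$. If
$T_P(B,L)=0$, then $\chi^f(\F,\co_\Y)$ is an isomorphism on $\U$.
\end{lem}

\begin{proof}
Put $h=v\pi$. The composite of $\pi$ with the completion map $\V\to\Spec A$ equals the
composite of the completion map $\W\to\mathbb A^n_A$ with the projection to $\Spec A$. A
completion map $\kappa$ satisfies $\kappa^!\co\cong\one$, and the twisted inverse image of
$\co$ under the projection is $\co[n]$. Hence $h^!\one\cong\one[n]$. Since $h$ is flat,
$\chi^h_t$ is invertible by Propositions \ref{acyclic} and \ref{cone}. So
$h^!\RG\F\cong\RG L^\sim[n]$.

Apply Theorem~\ref{A}(b) to the two factorizations $fu=hi$. The comparison maps that occur
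are invertible, since $\F$ and $\co_\Y$ are bounded below. We find that the restriction of
$\RG\chi^f(\F,\co_\Y)$ to $\U$ is isomorphic to $\RG\chi^i(L^\sim,\co_\W)[n]$.
Lemma~\ref{affine} now gives its cone and its target. Applying $\BL$ to the target gives
the formula for $f^\#\F$, because $\RHom_P(B,L)$ has finitely generated homology. The
second formula follows from the case $\F=\co_\Y$ of the first.

If $T_P(B,L)=0$, then $L\otimes_PB^*$ has finitely generated homology. So
$\chi^f(\F,\co_\Y)$ is, on $\U$, a formally invertible map between complexes with coherent
homology. By \ref{facts}(1) it is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cthm}]
Take a chart containing $x$, and put $L_R=R\otimes_PL=R\otimes\F_y$. As $L$ is bounded
below, $R\otimes_PT_P(B,L)\cong T_R(S,L_R)$. Use Lemma~\ref{chart}, then \ref{koszul}(1)
over $B_\fq$, then the faithful flatness of $R$ over $P_\fq$. They show that $\chi$ is
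invertible at $x$ if and only if $K\otimes T_R(S,L_R)=0$. In the notation of
\S\ref{stable}, this is the condition $S\perp L_R$. Together with Lemma~\ref{sg}, this
proves (a).

The complex $k\otimes_RL_R$ is obtained from $k(y)\otimes\F_y$ by a field extension. So the
condition in (b) is sufficient, by Lemma~\ref{second}(a). For necessity, let $f$ be the
inclusion of the reduced closure of $y$. We may then take $R=\widehat\co_{\Y,y}$ and
$S=k(y)$, and the same lemma applies.

A complex in $\Dc^+$ of a local ring is dualizing exactly when $\RHom$ from the residue
field into it has total dimension one \cite[V.3.4]{RD}. Since $\co_{\Y,y}\to R$ is flat
with regular closed fibre, $L_R$ is dualizing if $\F_y$ is. For the same reason $R$ is a
complete intersection if $\co_{\Y,y}$ is. The extensions of $(\bL f^*\F)_x$ and
$(f^\#\F)_x$ to $S$ are $S\otimes_RL_R$ and $\RHom_R(S,L_R)[n]$. Thus (c) and (d) follow
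from parts (b) and (c) of Lemma~\ref{second}.
\end{proof}

\subsection{Proof of Corollary~\ref{Dcor}}
By Lemma~\ref{chart} applied to $g$, we have $\omega_g\in\Dc^+(\Y)$. So (b) is a case of
Theorem~\ref{Cthm}(b).

For (c), the same lemma shows that the completion of $(\omega_g)_y$ is a shift of
$\RHom_{R'}(\widehat\co_{\Y,y},R')$, where $R'$ is a Gorenstein local ring mapping onto
$\widehat\co_{\Y,y}$. Hence $(\omega_g)_y$ is dualizing, and Theorem~\ref{Cthm}(c) gives
necessity. Conversely, let $f$ have finite G-dimension everywhere. By
Lemma~\ref{second}(b), in each chart $T_P(B,L)$ vanishes at every maximal ideal of $P$. So
it is zero, and Lemma~\ref{chart} applies.

We turn to (a). If $f$ has finite Tor-dimension, then in each chart $B$ is perfect over
$P$. So $T_P(B,L)=0$, and $\chi_{[g,f]}$ is an isomorphism.

Suppose instead that $x\in\Sing f$. Let $\eN$ be the structure sheaf of the reduced closure
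of $y=f(x)$. Let $\Z$ be the formal scheme with the same space as $\Y$ and with structure
sheaf $\co_\Y\oplus\eN$, where $\eN^2=0$. Let $g\colon\Y\to\Z$ be the inclusion and
$r\colon\Z\to\Y$ the retraction. The inclusion of the torsion sheaf $g_*\eN$ in $\co_\Z$
gives, by adjunction, a map $\eN\to g^!\one$. It has a left inverse, namely
\[
g^!\one=r_*g_*g^!\one\xrightarrow{\ \text{trace}\ }r_*\co_\Z\longrightarrow\eN .
\]
So $\eN$ is a direct summand of $g^!\one=\RG\omega_g$.

Assume that $\bL f^*\omega_g\otimes\omega_f\cong\omega_{gf}$. Then
$\RG(\bL f^*\omega_g\otimes\omega_f)$ is bounded below, and so is its summand
$\RG(\bL f^*\eN\otimes\omega_f)$. In a chart containing $x$, this summand is
$\R\Gamma_J(P/\fp P\otimes_PB^*)[n]$. Tensoring over $P$ with $K$, we find that
$K\otimes_R\bar R\otimes_R\RHom_R(S,R)$ is bounded below. By \eqref{KR} and
Lemma~\ref{first}, $S$ is perfect over $R$. This contradicts $x\in\Sing f$. \qed

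\appendix

\section{Tensor evaluation over local rings}

\subsection{Koszul complexes}\label{koszul}
Let $(R,\fm,k)$ be a local ring, and let $K$ be the Koszul complex on $r$ generators of
$\fm$, placed in degrees $-r,\dots,0$. Write $M^*=\RHom_R(M,R)$. We recall three
elementary facts.

\smallskip
(1) The complex $K\otimes k$ is a finite nonzero sum of shifts of $k$. For
$M\in\Dc^b(R)$, the complex $K\otimes M$ has homology of finite length, so it is a finite
extension of shifts of $k$. Consequently, for any complex $C$, the complex $K\otimes C$ is
zero, or bounded above, if and only if $k\otimes C$ is.

(2) If $C\in\Dc(R)$ and $H^m(K\otimes C)=0$, then $H^mC=0$. This is Nakayama's lemma,
applied to one generator at a time.

(3) If $M\in\Dc^b(R)$ is not perfect, then $\Tor_m(k,M)\ne0$ for all large $m$.

\subsection{Stable cohomology}\label{stable}
For $M\in\Dc^b(R)$ and $L\in\Dc^+(R)$, let $T(M,L)=T_R(M,L)$ be the cone of
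$\theta(M;L,R)\colon L\otimes M^*\to\RHom(M,L)$. Put $\sExt^m_R(M,L)=H^mT(M,L)$. The
functor $T$ is exact in each variable, and vanishes if either variable is perfect. We have
\[
K\otimes T(M,L)\cong T(M,K\otimes L)\cong T(K\otimes M,L)[r].
\]
We write $M\perp L$ when these complexes are zero. The following lemma is well known;
compare \cite{Bu,AV}.

\begin{lem}\label{sg}
If $L$ is bounded, then $\sExt^m_R(M,L)$ is the group of maps $M\to L[m]$ in the
singularity category, that is, in the quotient of $\Dc^b(R)$ by the perfect complexes.
\end{lem}

\begin{proof}
We may take $m=0$. Let $Q$ be a bounded-above resolution of $L$ by finite free modules, and
let $Q_s$ be its subcomplex of terms of degree $\ge-s$. Then
$L\otimes M^*=\varinjlim\RHom(M,Q_s)$, so $H^0T(M,L)=\varinjlim\Hom(M,Q/Q_s)$. Each
$Q/Q_s$ is isomorphic to $L$ in the quotient category, which gives a map from this colimit
to the group in question.

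The colimit vanishes for perfect $M$. Hence a map $M'\to M$ with perfect cone induces a
bijection on it, and this gives surjectivity. A map $M\to Q/Q_s$ which is zero in the
quotient factors through a perfect complex, so it dies in the colimit. This gives
injectivity.
\end{proof}

\begin{lem}\label{first}
For $M\in\Dc^b(R)$ the following are equivalent: \textup{(i)} $M$ is perfect;
\textup{(ii)} $T(M,k)=0$; \textup{(iii)} $k\otimes M^*$ is bounded below.
\end{lem}

\begin{proof}
Clearly (i) implies (iii). Assume (iii). Then $T(M,k)$ is bounded below. Suppose it is
nonzero, with lowest homology in degree $a$. By d\'evissage, $T(M,C)\in\D^{\ge a}$ for
every bounded $C\in\D^{\ge0}$ with homology of finite length. Let $K'$ be the shift of $K$
whose lowest homology is in degree $0$. Choose an embedding $k\subset H^0K'$, and let $C$
be the cone of the resulting map $k\to K'$. Then $C\in\D^{\ge0}$, and
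$T(M,C)\cong T(M,k)[1]$ has homology in degree $a-1$. This contradiction proves (ii).

Assume (ii). By \ref{koszul}(1), $T(M,K\otimes M)=0$, and hence
$T(K\otimes M,K\otimes M)=0$. By Lemma~\ref{sg}, $K\otimes M$ is perfect. So $k\otimes M$
is bounded, and $M$ is perfect.
\end{proof}

Recall that $M\in\Dc^b(R)$ has finite G-dimension if and only if $M^*$ is bounded and the
biduality map $M\to M^{**}$ is an isomorphism \cite[\S4]{AF}.

\begin{lem}\label{second}
Let $M\in\Dc^b(R)$ and $L\in\Dc^+(R)$.
\begin{enumerate}
\item[(a)] If $k\otimes L$ is bounded below, then $M\perp L$. If $k\perp L$, then
$k\otimes L$ is bounded below.
\item[(b)] If $L$ is dualizing, then the conditions $M\perp L$, $T(M,L)=0$, and ``$M$ has
finite G-dimension'' are equivalent.
\item[(c)] If $R$ is a complete intersection and $L$ is bounded, then the conditions
$M\perp L$, ``$M\otimes L$ is bounded'', and ``$\RHom(M,L)$ is bounded'' are equivalent.
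\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $k\otimes L\in\D^{\ge a}$, and put $L'=K\otimes L$. By \ref{koszul}(1),
$L'\otimes C\in\D^{\ge a-r}$ for each finite module $C$. By extensions and colimits, the
same holds for each $C\in\Dc^{\ge0}(R)$. So if $M\in\D^{\le-s}$, then both
$L'\otimes M^*$ and $\RHom(M,L')$ lie in $\D^{\ge s+a-r}$. We can make $s$ arbitrarily
large without changing $T(M,L')$, by dividing a free resolution of $M$ by a perfect
subcomplex. Hence $T(M,L')=0$.

If $k\perp L$, then $K\otimes k^*\otimes L$ is bounded below. As $K\otimes k^*$ is a
nonzero sum of shifts of $k$, the complex $k\otimes L$ is bounded below.

(b) If $M\perp L$, then $K\otimes L\otimes M^*$ is bounded. Tensor it with $k$. Since
$k\otimes L\neq0$, the complex $k\otimes M^*$ is bounded above. So $M^*$ is bounded, by
\ref{koszul}(1) and (2). Thus each of the three conditions makes $M^*$ bounded, and we may
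assume that it is. Then $T(M,L)\in\Dc^-(R)$. It is zero if and only if $M\perp L$, and also
if and only if $\RHom(T(M,L),L)=0$. Finally, $\RHom(-,L)$ turns $\theta(M;L,R)$ into the
biduality map $M\to M^{**}$.

(c) Since $R$ is Gorenstein, none of the conditions changes if $M$ or $L$ is shifted, or is
replaced by the cone of a map to it from a perfect complex. So we may assume that both are
modules. As $M^*$ is bounded, $M\perp L$ means that $T(M,L)=0$. By Lemma~\ref{sg} and
\cite{Bu}, this is the vanishing of the Tate cohomology of $(M,L)$ in all degrees. Over a
complete intersection, that is equivalent to $\mathrm{Ext}^m_R(M,L)=0$ for $m\gg0$, and
also to $\Tor^R_m(M,L)=0$ for $m\gg0$ \cite[Theorems 4.7 and 6.1]{AB}.
\end{proof}

\subsection{Three variables}

\begin{prop}\label{three}
Let $M,L,N\in\Dc^b(R)$, and suppose that one of them is $k$. Then $\theta_R(M;L,N)$ is
invertible if and only if $M$ is perfect, or $L$ is perfect, or $N=0$.
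\end{prop}

\begin{proof}
The conditions are clearly sufficient. Assume that $M$ and $L$ are not perfect and that
$N\neq0$. We use the fact that an infinite product of nonzero vector spaces has uncountable
dimension. In particular, a dual space never has countably infinite dimension.

\emph{The case $N=k$.} In degree $0$, the homology of the source and that of the target are
the direct sum and the direct product, over $m$, of the finite-dimensional spaces
$\Hom_k(\Tor_m(k,M),\Tor_m(k,L))$. Infinitely many of these are nonzero, by
\ref{koszul}(3). So the two dimensions differ.

\emph{The case $L=k$.} If $N$ is perfect, the cone of $\theta$ is $T(M,k\otimes N)$. This
has a shift of $T(M,k)$ as a summand, so it is nonzero by Lemma~\ref{first}. If $N$ is not
perfect, the target $\RHom_k(k\otimes M,k\otimes N)$ has homology of uncountable dimension
in degree $0$. The source is the colimit of the complexes
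$k\otimes\tau_{\le m}\RHom(M,N)$, so its homology has countable dimension.

\emph{The case $M=k$.} Suppose that $\theta$ is invertible. Replacing $N$ by $K\otimes N$,
we may assume that its homology has finite length. Let $(-)^\vee$ be the Matlis dual, and
put $H=N^\vee$, so that $N\cong H^\vee$. For any bounded complex $C$, the evaluation map
$L\otimes C^\vee\to\RHom(L,C)^\vee$ is invertible. Using this for $C=H$, we identify
$\theta(k;L,N)$ with the composite
\[
L\otimes(k\otimes H)^\vee\longrightarrow\RHom(L,k\otimes H)^\vee
\xrightarrow{\ \theta(L;k,H)^\vee\ }\bigl(k\otimes\RHom(L,H)\bigr)^\vee .
\]
Indeed, both maps are adjoint to the evaluation pairing of
$L\otimes(k\otimes H)^\vee$ with $k\otimes\RHom(L,H)$.

If $H$ is perfect, the first arrow is invertible. Hence $\theta(L;k,H)$ is invertible,
contrary to the preceding case. If $H$ is not perfect, then $H^0$ of the source is
$\bigoplus_m\Hom_k(\Tor_m(k,H),\Tor_m(k,L))$, which has countably infinite dimension. But
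$H^0$ of the target is the dual of a $k$-vector space. This is again a contradiction.
\end{proof}

\begin{thebibliography}{AJPV}

\bibitem[AJL]{AJL} L.~Alonso Tarr\'{\i}o, A.~Jerem\'{\i}as L\'opez and J.~Lipman,
\emph{Duality and flat base change on formal schemes}, Contemp. Math. \textbf{244} (1999),
3--90.

\bibitem[AJPV]{AJPV} L.~Alonso Tarr\'{\i}o, A.~Jerem\'{\i}as L\'opez,
M.~P\'erez Rodr\'{\i}guez and M.~J.~Vale Gonsalves, \emph{On the existence of a compact
generator on the derived category of a noetherian formal scheme}, Appl. Categ. Structures
\textbf{19} (2011), 865--877.

\bibitem[AB]{AB} L.~L.~Avramov and R.-O.~Buchweitz, \emph{Support varieties and cohomology
over complete intersections}, Invent. Math. \textbf{142} (2000), 285--318.

\bibitem[AF]{AF} L.~L.~Avramov and H.-B.~Foxby, \emph{Ring homomorphisms and finite
Gorenstein dimension}, Proc. London Math. Soc. (3) \textbf{75} (1997), 241--270.

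\bibitem[AFH]{AFH} L.~L.~Avramov, H.-B.~Foxby and B.~Herzog, \emph{Structure of local
homomorphisms}, J. Algebra \textbf{164} (1994), 124--145.

\bibitem[AIL]{AIL} L.~L.~Avramov, S.~B.~Iyengar and J.~Lipman, \emph{Reflexivity and
rigidity for complexes, II: Schemes}, Algebra Number Theory \textbf{5} (2011), 379--429.

\bibitem[AV]{AV} L.~L.~Avramov and O.~Veliche, \emph{Stable cohomology over local rings},
Adv. Math. \textbf{213} (2007), 93--139.

\bibitem[Bu]{Bu} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate
cohomology}, Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., 2021.

\bibitem[Ga]{Ga} D.~Gaitsgory, \emph{Ind-coherent sheaves}, Mosc. Math. J. \textbf{13}
(2013), 399--528.

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic
geometry}, Vols. I and II, Math. Surveys Monogr. \textbf{221}, Amer. Math. Soc., 2017.

\bibitem[Ha]{RD} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math.
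\textbf{20}, Springer, 1966.

\bibitem[Kr]{Kr} H.~Krause, \emph{The stable derived category of a noetherian scheme},
Compos. Math. \textbf{141} (2005), 1128--1162.

\bibitem[Li]{Li} J.~Lipman, \emph{Notes on derived functors and Grothendieck duality}, in
Lecture Notes in Math. \textbf{1960}, Springer, 2009, 1--259.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Na]{Na} S.~Nayak, \emph{Pasting pseudofunctors}, Contemp. Math. \textbf{375}
(2005), 195--271; arXiv:math/0406501.

\bibitem[NS]{NS} S.~Nayak and P.~Sastry, \emph{Grothendieck duality and transitivity I:
Formal schemes}, arXiv:1903.01779.

\bibitem[N1]{N1} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31}
(1992), 519--532.

\bibitem[N2]{N2} A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's
techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

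\bibitem[N3]{N3} A.~Neeman, \emph{An improvement on the base-change theorem and the functor
$f^!$}, arXiv:1406.7599.

\end{thebibliography}

\end{document}
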